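\documentclass[prb,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\chisg}{\chi_{\rm SG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent\textit{Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Existence of a glass transition in one-dimensional three-spin
spin-glass models\\ with diluted long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-spin spin glasses on a ring in which a bond of length $r$ is
present with a probability that decays as $r^{-2\sigma}$. Simulations of the
two-leg ladder with mean coordination number $z=6$ found a transition for
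$\sigma=0.55$ and $0.75$, but none for $\sigma=0.85$. We prove that, for
\textit{every} $1/2<\sigma<1$ and any number of legs $M\ge2$, there is a
finite-temperature transition once $z$ exceeds a finite threshold. In the
glass phase the connected spin-glass susceptibility is proportional to the
number of spins, and the overlap fluctuates within a sample. For large $z$
this holds at any fixed fraction of the mean-field instability temperature,
which is $2^{1/4}\sqrt z$ for two legs. The glass phase therefore survives
\textit{deep} in the nonmean-field regime. The threshold in $z$ is not
computed, so the case $z=6$ is not decided.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of the modern theory of structural glasses rests on an analogy with
$p$-spin models, which have a thermodynamic glass transition at the mean-field
level.\cite{kt,kw} Models with odd $p$ are of particular interest because,
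like a liquid, they have no spin-inversion symmetry. Whether their transition
survives when interactions decay with distance is disputed. Moore and
Drossel\cite{md} argued that they behave like an Ising spin glass in a field,
and that the transition is lost in finite dimensions.

A convenient test is a one-dimensional model whose interactions decay with an
adjustable exponent $\sigma$.\cite{kas} The range $1/2<\sigma<2/3$ is believed
to correspond to space dimensions above six, and $2/3<\sigma<1$ to dimensions
below six. Larson, Katzgraber, Moore, and Young\cite{lkmy} simulated a diluted
three-spin ladder of this kind with $z=6$. They found a transition for
$\sigma=0.55$, an apparent one for $\sigma=0.75$, and none for $\sigma=0.85$.
They concluded that the transition is lost well inside the nonmean-field
regime, and suggested that the one at $\sigma=0.75$ could be a finite-size
effect. Related $M$--$p$ models, with $M$ spins per site, have since been
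studied in mean-field theory,\cite{calta} by real-space
renormalization,\cite{yeo} and numerically.\cite{gupta}

For Ising \textit{pair} interactions there has been rigorous progress very
recently. Franz\cite{franz} and Okuyama and Ohzeki\cite{oo} proved that the
undiluted chain has a zero-field spin-glass phase for $1/2<\sigma<1$. Franz,
Parisi, and Ricci-Tersenghi\cite{fprt} proved replica symmetry breaking (RSB)
at sufficiently low temperature over the same range, also in a Gaussian random
field. They announce a treatment of the diluted pair model, which we have not
seen. These works do not cover three-spin interactions.

Here we treat the diluted three-spin model itself, for any number $M\ge2$ of
spins per rung. This includes the ladder of Ref.~\onlinecite{lkmy} ($M=2$) and
the case $M=3$, whose mean-field transition is discontinuous.\cite{calta} Our
main result is that, for each $1/2<\sigma<1$ and all sufficiently large but
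finite $z$, the susceptibility $\chisg$ measured in Ref.~\onlinecite{lkmy} is
bounded at high temperature and proportional to the system size in a
low-temperature range. As $z$ grows, this range extends up to the temperature
at which the mean-field paramagnet becomes unstable. Hence no value of
$\sigma<1$ is, by itself, enough to destroy the transition.

Section~\ref{sec:theory} explains why a new argument is needed and outlines
it. Section~\ref{sec:model} defines the model and states the theorems. The
tools are developed in Sec.~\ref{sec:method} and applied in
Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} discusses the outcome.
Two longer proofs are placed in the appendixes.

\section{Theoretical Background}
\label{sec:theory}

The proofs for the pair model\cite{franz,fprt} show that the overlap in a
window follows the overlap of the whole system, with errors that can be summed
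over length scales. They combine a quantitative form of Guerra's
interpolation\cite{al} with Pei's theorem\cite{pei} that the mean of $\ln Z$
is concave in the variances of the couplings.

Two features of the three-spin model obstruct this approach. First, the
covariance of its energy is an \textit{indefinite} quadratic form in the
overlaps, so the remainder in Guerra's interpolation has no sign. Second, the
bonds are diluted. A region of size $\ell$ is tied to its surroundings by about
$\ell^{2-2\sigma}$ bonds, while its free energy fluctuates by about
$\ell^{1/2}$ from one random graph to another. For $\sigma>3/4$ the
fluctuations are the larger, as in the Imry--Ma argument.

We keep the concavity and the summation over scales, but use no Parisi
formula. We add a weak field with a hierarchical (cascade) structure, which
forces all regions to have the same overlaps. The bonds of length about $\ell$
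carry much more variance than this field. By concavity, their mean energy is
almost unchanged when the field is added. Long bonds of different lengths must
then have almost the same mean energy in the \textit{original} model. A
separate inequality bounds the fluctuations due to the graph by those due to
the Gaussian couplings, and removes the restriction $\sigma<3/4$.

Several ingredients are borrowed. The use of the Brascamp--Lieb inequality
after conditioning on replicas is from
Refs.~\onlinecite{pei,franz,almp}. Cascade fields were used for nonconvex
mean-field models by Mourrat,\cite{mourrat} and the corresponding cavity
equations by Chen and Mourrat.\cite{cm} The instability in
Appendix~\ref{appB} is that of de Almeida and Thouless,\cite{at} treated with
the diffusion representation of the Parisi equation.\cite{ac}

\section{Model and Observables}
\label{sec:model}

Each of the $L$ rungs of a ring carries $M\ge2$ Ising spins, with
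configuration $x_i\in\{\pm1\}^M$. Let $\cA_1$ be the set of single spins of a
rung, $\cA_2$ the set of products of two distinct spins, and
$\cA=\cA_1\cup\cA_2$. We write $a_i$ for the value of $a\in\cA$ on rung $i$.
Put $A_{ab}=1$ if one of $a,b$ is in $\cA_1$ and the other is in $\cA_2$, and
$A_{ab}=0$ otherwise. The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{i<j}\varepsilon_{ij}\sum_{a,b\in\cA}A_{ab}\,
J^{ab}_{ij}\,a_ib_j ,
\label{eq:H}
\end{equation}
with independent standard Gaussian couplings. There are $K=M^2(M-1)$ couplings
on each bond, and the nonzero eigenvalues of $A$ are $\pm\sqrt{K/2}$. The
$\varepsilon_{ij}\in\{0,1\}$ are independent. For rungs at distance $d$ along
the ring, $\varepsilon_{ij}=1$ with probability
\begin{equation}
p(d)=1-\exp(-C_L/r^{2\sigma}),\qquad r=(L/\pi)\sin(\pi d/L),
\end{equation}
where $C_L$ is fixed by requiring the mean coordination number to be $z$. We
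call the collection of the $\varepsilon_{ij}$ the graph $G$. For $M=2$ we have
$K=4$, and Eq.~\eqref{eq:H} is the model of Ref.~\onlinecite{lkmy}.

Thermal averages are denoted by $\langle\cdots\rangle$ and disorder averages
by $\E$. The spin-glass susceptibility is
\begin{equation}
\chisg=\frac1L\sum_{i,j}\sum_{a,b\in\cA_1}
\E\big(\langle a_ib_j\rangle-\langle a_i\rangle\langle b_j\rangle\big)^2 .
\end{equation}
For two replicas let $\tau^a_i=a_i^{(1)}a_i^{(2)}$ and
$q^a=L^{-1}\sum_i\tau_i^a$. We single out one element $S\in\cA_1$ and one
element $U\in\cA_2$. The choice does not matter, since the law of the model is
unchanged when the spins within any rung are permuted.

The linearized mean-field equation for the overlaps is $q=(z/T^2)Aq$. The
paramagnet thus becomes unstable at
\begin{equation}
T_0=(K/2)^{1/4}\sqrt z .
\end{equation}

\begin{theorem}
\label{thm:low}
Let $M\ge2$, $1/2<\sigma<1$, and $0<t_1<t_2<1$. There are $c>0$ and
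$z_0<\infty$ such that, for all $z\ge z_0$ and $t_1T_0\le T\le t_2T_0$,
\begin{equation}
\liminf_{L\to\infty}\frac{\chisg}{L}\ge c,\qquad
\liminf_{L\to\infty}\E\big[\langle(q^S)^2\rangle-\langle q^S\rangle^2\big]\ge c .
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:high}
Let $T_1^2=2^{M-1}Kz$. For $T>T_1$ and every $L$,
$\chisg\le M|\cA|/(1-T_1^2/T^2)$.
\end{theorem}

Define $T_c$ as the supremum of the temperatures at which $\chisg$ is
unbounded in $L$. For the two-leg ladder the theorems give
\begin{equation}
2^{1/4}\le\liminf_{z\to\infty}\frac{T_c}{\sqrt z},\qquad
\frac{T_c}{\sqrt z}\le\sqrt8\qquad(1/2<\sigma<1).
\end{equation}

Until Sec.~\ref{sec:high} we work under the hypotheses of
Theorem~\ref{thm:low}, with $z$ large and $L\ge4z^2$. Positive constants $c,C$
depend only on $M,\sigma,t_1,t_2$, and $\asymp$ denotes equality up to such
constants. We set
\begin{equation}
\alpha=2\sigma-1\in(0,1),\qquad \beta=1/T\le1,\qquad \lambda=\beta^2z\asymp1 .
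\end{equation}
Note that $\lambda\sqrt{K/2}\ge t_2^{-2}>1$. Since $2d/\pi\le r\le d$, we have
$p(d)\asymp\min\{1,C_Ld^{-2\sigma}\}$. Summing over $d$ gives
$C_L\asymp z^{2\sigma}$, so
\begin{equation}
p(d)\asymp\min\{1,(z/d)^{2\sigma}\}.
\label{eq:pd}
\end{equation}

The quantity that we follow through the length scales is
\begin{equation}
\Gamma(\ell)=\frac1{|I_\ell|}\sum_{j\in I_\ell}\E\langle\tau_0^U\tau_j^S\rangle ,
\end{equation}
where $I_\ell$ is the set of rungs $j\ne0$ within distance $\ell$ of rung $0$.
In particular, $\Gamma(\lfloor L/2\rfloor)=\E\langle q^Uq^S\rangle+O(1/L)$.

\section{Analytical Method}
\label{sec:method}

\subsection{Log-concavity}

In this paper ``free energy'' means $\E\ln Z$, and added fields are measured
in units of $T$. Every Boltzmann exponent that occurs has the form
$\sum_eJ_es_e(x)$, where $s_e$ is a product of spins. Flipping any set of
spins, and changing the signs of the $J_e$ accordingly, preserves both $Z$ and
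the law of the disorder. We refer to this as gauge symmetry.

The Brascamp--Lieb inequality\cite{bl} states that, under a density $e^{-V}$
with $\nabla^2V\succeq B$ for a fixed matrix $B\succ0$, the variance of
$u\cdot J$ is at most $u\cdot B^{-1}u$. Suppose that standard Gaussian
variables $g_e$ and a configuration $x$ have joint density proportional to
$\exp[-|g|^2/2+W(x,g)]$, with $W$ gauge invariant and concave in $g$. Let
$X=\sum_eu_eg_es_e(x)$. By gauge symmetry $\E[X|x]$ does not depend on $x$, so
\begin{equation}
\Var X\le|u|^2 .
\label{eq:BL}
\end{equation}
With $\cD=\sum_eu_es_e(x)\,\partial/\partial g_e$, integration by parts gives
\begin{equation}
\E X=\E\,\cD W,\qquad \E X^2=|u|^2+\E\big[(\cD W)^2+\cD^2W\big].
\label{eq:ibp}
\end{equation}
In such formulas $\E$ includes the average over $x$.

The next lemma is Pei's concavity.\cite{pei} We repeat the proof because we
need to allow some non-Gaussian couplings.

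\begin{lemma}
\label{lem:concave}
Let $J_e=\sqrt v\,c_eg_e$ for $e$ in a set $\mathcal W$, with independent
standard Gaussians $g_e$. Let the other couplings be independent of these,
with a density $e^{-V}$ that is even in each coordinate and has $\nabla^2V$
bounded below by a positive constant. Then the free energy $F(v)$ is concave
on $v\ge0$, and
$F'(v)=\frac12\sum_{e\in\mathcal W}c_e^2\,\E(1-\langle s_e\rangle^2)$.
\end{lemma}

\begin{pf}
The formula for $F'$ is Gaussian integration by parts. With $b=\sqrt v$ we have
$\partial_b^2F=\frac12\E\langle D^2\rangle$, where
$D=\sum_{\mathcal W}c_eg_e(s_e^{(1)}-s_e^{(2)})$. Given the two replicas, the
law of the disorder is reweighted by
$Z^{-2}\exp\sum_eJ_e(s^{(1)}_e+s^{(2)}_e)$, which is log-concave. The map
$J_e\mapsto s^{(1)}_es^{(2)}_eJ_e$ preserves this conditional law and reverses
$D$. Hence $D$ has conditional mean zero, and the Brascamp--Lieb inequality
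bounds its conditional second moment by
$\sum_{\mathcal W}c_e^2(s_e^{(1)}-s_e^{(2)})^2$. This gives
$\partial_b^2F\le b^{-1}\partial_bF$, which is concavity in $v$.
\end{pf}

Let $\mathsf C_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$
and
\begin{equation}
\varrho=L^{-2}\,\E\Tr\mathsf C^2\le\chisg/L .
\end{equation}

\begin{lemma}
\label{lem:var}
The mean thermal variance of $q^S$ is at least $\varrho$. The total variance of
$q^S$ at fixed graph, over couplings and replicas, satisfies
$\E\Var(q^S|G)\le3\sqrt\varrho$.
\end{lemma}

\begin{pf}
Let $\mu_i=\langle S_i\rangle$ and $\mathsf R=\mathsf C+\mu\mu^{\sf T}$. The
thermal variance is $L^{-2}(\Tr\mathsf C^2+2\mu\cdot\mathsf C\mu)$. It lies
between $L^{-2}\Tr\mathsf C^2$ and $2L^{-2}\Tr\mathsf{CR}$.

Now fix $G$, add a field $\sqrt v\sum_ig_iS_i$, and take
$X=L^{-1}\sum_ig_iS_i$. Then $\cD W=\sqrt v(1-S\cdot\mu/L)$ and
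$\cD^2W=-v\,S\cdot\mathsf CS/L^2$. Equations~\eqref{eq:BL} and \eqref{eq:ibp}
give
\[
\Var(S\cdot\mu/L\,|\,G)\le L^{-2}\,\E[\Tr\mathsf{CR}\,|\,G].
\]
This remains true as $v\to0$. The thermal mean of $S\cdot\mu/L$ is
$\langle q^S\rangle$, so the same bound holds for
$\Var(\langle q^S\rangle|G)$. Add the two contributions and use
$\Tr\mathsf{CR}\le L(\Tr\mathsf C^2)^{1/2}$.
\end{pf}

\subsection{The cascade field}

Consider a ring of $N\le L$ rungs with the same function $p(d)$. Choose an
integer $k\ge2$, a number $0<y\le1$, and variances $h_a\in[0,1]$ that are
constant on $\cA_1$ and on $\cA_2$. With independent standard Gaussians
$Y^a_{n,i}$, define the exponent
\begin{equation}
E(x)=-\beta\mathcal H(x)+\sum_{i,a}\Big(\sqrt{h_a}\,Y^a_{0,i}
+\sqrt{y/k}\sum_{n=1}^kY^a_{n,i}\Big)a_i .
\end{equation}
Let $\pi_0=1/(k+1)$ and $m_n=n\pi_0$, and put
\begin{equation}
\Phi_k=\ln\sum_xe^{E(x)},\qquad
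\Phi_{n-1}=m_n^{-1}\ln\E_{Y_n}e^{m_n\Phi_n}\quad(1\le n\le k).
\label{eq:rec}
\end{equation}
We call this system a cascade ring, and $\E\Phi_0$ its free energy. Each
$\Phi_n$ is convex in the couplings and fields, by H\"older's inequality. By
Jensen's inequality, the fields raise the free energy by an amount between $0$
and $\frac12N\sum_a(h_a+y)$.

There is an associated joint law of the disorder and one configuration. The
couplings and $Y_0$ keep their law, $Y_n$ is tilted by
$e^{m_n(\Phi_n-\Phi_{n-1})}$ for $n\ge1$, and $x$ is drawn from the Gibbs
measure. The total tilt is $e^W$, with
\begin{equation}
W=E(x)-\pi_0\sum_{n=0}^k\Phi_n .
\label{eq:W}
\end{equation}
Let $\cF_n$ be generated by $G$, the couplings, and $Y_0,\dots,Y_n$. Define
\begin{equation}
\mu^a_i(n)=\E[a_i|\cF_n],\qquad q_a(n)=\E\,\mu_i^a(n)^2 .
\end{equation}
The martingale $\mu^a_i(n)$ is the derivative of $\Phi_n$ with respect to a
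field on $a_i$. Thus $q_a(n)$ is nondecreasing in $n$, and by symmetry it does
not depend on $i$. A bar, as in $\bar q_a$, denotes the uniform average over
$n=0,\dots,k$. We write $\Cov_n$ and $\Var_n$ for covariance and variance
under this average.

We use the following standard representation.\cite{panchenko,talagrand} Attach
independent copies of $Y_n$, $n\ge1$, to the vertices at depth $n$ of an
infinitely branching tree of depth $k$. Give the leaves the weights of a Ruelle
cascade with parameters $m_1,\dots,m_k$, and form the Gibbs measure
$\langle\cdots\rangle$ on pairs consisting of a configuration and a leaf. Given
$\cF_0$, its mean log partition function is $\Phi_0$. Let $\Lambda$ be the
depth at which the leaves of two replicas branch. Given $\cF_0$, the variable
$\Lambda$ is uniform on $\{0,\dots,k\}$. Given also $\Lambda=n$, the two
configurations are distributed as two draws from the law \eqref{eq:W} that
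share $\cF_n$ and are otherwise independent.

\begin{lemma}
\label{lem:cascade}
For each $\nu>0$ there is $C_\nu$ such that, for every probability vector $f$
on the rungs of a cascade ring,
\begin{equation}
\E\Big\langle\Big|\sum_jf_j\tau^a_j-q_a(\Lambda)\Big|\Big\rangle
\le C_\nu(k^{-1/2}+\zeta),\qquad \zeta^2=N^\nu k^3|f|^2/y .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{appA}. Let $\Gamma_N(\ell)$ be the analog of
$\Gamma(\ell)$ in the cascade ring. Taking $f$ uniform on $I_\ell$, so that
$|f|^2\le1/\ell$, we obtain
\begin{equation}
\big|\Gamma_N(\ell)-\overline{q_Uq_S}\big|\le
C_\nu\Big[k^{-1/2}+\Big(\frac{N^\nu k^3}{y\ell}\Big)^{1/2}\Big].
\label{eq:GammaN}
\end{equation}
The main term $\overline{q_Uq_S}$ does not depend on $\ell$.

\subsection{Comparison with the original model}

Given $N$, we construct a \textit{reference system}. If $L\ge2N$, cut the ring
into arcs of length $N$, except for one arc whose length lies in $[N,2N)$, and
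close each arc into a ring. If $L<2N$, keep the ring whole. Then make each ring
an independent cascade ring with parameters $k,y,h$.

Adding a bond with independent centered couplings $J$ raises the free energy
by between $0$ and $C\beta^2\E|J|^2$, by Taylor's formula. A pair at most half
an arc length apart within one arc has the same distance in both systems. By
Eq.~\eqref{eq:pd}, the expected number of bonds on all other pairs, in either
system, is at most
\[
C\frac LN\sum_d\min(d,N)\,p(d)\le CL\,z\,(z/N)^\alpha .
\]
This is where $\sigma<1$ is first used. The free energies of the original and
reference systems therefore differ by at most $CL\delta$, where
\begin{equation}
\delta=(z/N)^\alpha+y+\max_ah_a .
\label{eq:delta}
\end{equation}
Let $\Gamma_{\rm ref}(\ell)$ be the average of $\Gamma_{N'}(\ell)$ over the
reference rings, where a ring of length $N'$ has weight $N'/L$.

\begin{lemma}
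\label{lem:stiff}
Let $\vartheta=1/(K+6)$. If $z\le\ell\le L/2$ and $\ell<N/2$, then
\begin{equation}
|\Gamma(\ell)-\Gamma_{\rm ref}(\ell)|\le
C\big\{[\delta\,(\ell/z)^\alpha]^\vartheta+\ell^{-1/2}\big\}.
\end{equation}
\end{lemma}

\begin{pf}
Put $\eta=[\delta(\ell/z)^\alpha]^\vartheta$. We may assume $\eta\le1/2$. The
idea is to measure $\Gamma$ with bonds so weak that they hardly affect their
own ends.

Let $\phi_\eta$ be the centered Gaussian density on $\mathbb R^K$ with
covariance $\eta^2I$, and let $p_w=\eta^{K+2}p(\ell)/4$. For a pair at distance
$d\le\ell$, write the law of its couplings as
\begin{equation}
[1-p(d)]\,\delta_0+p_w\,\phi_\eta+[p(d)-p_w]\,\tilde\phi .
\end{equation}
We label the pair absent, weak, or ordinary accordingly. Here
$\tilde\phi\propto\phi_1(1-\psi)$, with
\[
\psi(J)=\frac{p_w}{p(d)}\,\eta^{-K}e^{-(\eta^{-2}-1)|J|^2/2}\le\frac{\eta^2}4 .
\]
Since $\nabla^2\psi\succeq-\eta^{-2}\psi\succeq-1/4$, we have
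$-\nabla^2\ln\tilde\phi\succeq1+\nabla^2\psi/(1-\psi)\succeq1/2$. Thus
Lemma~\ref{lem:concave} applies once the labels are fixed.

Multiply all weak couplings by $b\in[0,2]$, and call the resulting free
energies $F(b)$ and $F_{\rm ref}(b)$. The first is concave in $b^2$ and the
second is convex in $b$. The argument leading to Eq.~\eqref{eq:delta} still
gives $|F-F_{\rm ref}|\le CL\delta$. Hence, for $s=\pm\eta$,
\[
sF_{\rm ref}'(1)-CL\delta\le F(1+s)-F(1)\le(s+s^2/2)F'(1),
\]
and so
\begin{equation}
|F'_{\rm ref}(1)-F'(1)|\le\tfrac12\eta F'(1)+CL\delta/\eta .
\label{eq:deriv}
\end{equation}

By integration by parts, a weak coupling of $a_ib_j$ contributes
$\beta^2\eta^2(1-\E[\langle\tau^a_i\tau^b_j\rangle\,|\,\text{weak}])$ to the
derivative at $b=1$. Setting the couplings $J$ of one pair to zero changes a
bounded two-replica average by at most $C\beta|J|$. Removing the conditioning
on the label therefore costs at most $C\beta[\eta+p(d)]$. The average of
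$\beta p(d)$ over $I_\ell$ is at most $\beta z/\ell\le C\ell^{-1/2}$. Using the
symmetries of the ring and of the rungs, we find
\[
F'(1)=V\big[1-\Gamma(\ell)+O(\eta+\ell^{-1/2})\big],\qquad
V=\tfrac12K\beta^2\eta^2p_wL|I_\ell|\asymp L\,\eta^{K+4}(z/\ell)^\alpha .
\]
The same formula, with the same $V$, relates $F'_{\rm ref}(1)$ to
$\Gamma_{\rm ref}(\ell)$. Divide Eq.~\eqref{eq:deriv} by $V$ and note that
$L\delta/(\eta V)\asymp\eta$.
\end{pf}

\section{Results}
\label{sec:results}

\subsection{Long distances}

We first show that $\Gamma(\ell)$ is nearly constant beyond the distance $z$.

\begin{proposition}
\label{prop:long}
For large $z$ and all $L\ge4z^2$,
\begin{equation}
\big|\Gamma(\lfloor L/2\rfloor)-\Gamma(\lceil z\rceil)\big|\le Cz^{-c}.
\end{equation}
\end{proposition}

\begin{pf}
Let $\kappa=(1-\alpha)/4$, and take integers with
$z\le\ell\le\ell'\le\min(\ell^{1+\kappa},L/2)$. Use the reference system with
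\[
N=\lceil\ell^{1+2\kappa}\rceil,\qquad y=(z/N)^\alpha,\qquad h=0,\qquad
k=\lceil\ell^{\kappa/4}\rceil .
\]
Then $\delta(\ell'/z)^\alpha\le2\ell^{-\kappa\alpha}$. By
Lemma~\ref{lem:stiff}, $\Gamma$ and $\Gamma_{\rm ref}$ differ by at most
$C\ell^{-c}$, both at $\ell$ and at $\ell'$.

Since $1-\alpha(1+2\kappa)\ge2\kappa$, we have $y\ell\ge c\,\ell^{2\kappa}$.
Every reference ring has length at most $C\ell^{3/2}$. With $\nu=\kappa/2$, the
right-hand side of Eq.~\eqref{eq:GammaN} is then at most $C\ell^{-\kappa/8}$,
again at both $\ell$ and $\ell'$. It follows that
\begin{equation}
|\Gamma(\ell')-\Gamma(\ell)|\le C\ell^{-c}.
\end{equation}
Apply this along $\ell_0=\lceil z\rceil$ and
$\ell_{n+1}=\min(\lfloor\ell_n^{1+\kappa}\rfloor,\lfloor L/2\rfloor)$. Every
step except possibly the last at least doubles $\ell_n$, so the errors sum to
at most $Cz^{-c}$.
\end{pf}

\subsection{Short distances}

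At the distance $z$ the model is close to mean field. Below $T_0$, an
arbitrarily weak cascade field then produces a finite spread of overlaps.

\begin{proposition}
\label{prop:short}
There is $\Delta>0$ with the following property. Let $0<y\le\Delta$,
$k=\lceil y^{-16}\rceil$, and $\max_ah_a\le\sqrt y$. If $z$ is sufficiently
large, depending on $y$, the cascade ring of length $N=\lceil z^2\rceil$
satisfies
\begin{equation}
\overline{q_Uq_S}-\bar q_U\,\bar q_S\ge\Delta .
\end{equation}
This holds uniformly in $h$, in $L$, and in $T\in[t_1T_0,t_2T_0]$.
\end{proposition}

The proof is in Appendix~\ref{appB}.

\subsection{Low temperature}

We now prove Theorem~\ref{thm:low}. The two propositions will bound
$\E\langle q^Uq^S\rangle$ from below. Lemma~\ref{lem:var} will show that this
bound is incompatible with a small susceptibility.

Fix a small $y$, and take $k$ and $N$ as in Proposition~\ref{prop:short}. Below,
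$o(1)$ denotes a quantity that vanishes when $L\to\infty$ and then
$z\to\infty$ at fixed $y$, uniformly in $T$. For $\theta\in[0,1]$ define
\[
\omega_a=\theta/|\cA_2|\quad(a\in\cA_2),\qquad
\omega_a=(1-\theta)/|\cA_1|\quad(a\in\cA_1),
\]
and set $h_a=\sqrt y\,\omega_a$. The numbers $\bar q_a$ in the cascade ring of
length $N$ are continuous in $\theta$. With $\gamma=y^{1/8}$, the intermediate
value theorem gives a $\theta$ for which
\begin{equation}
\theta(\bar q_U+\gamma)=(1-\theta)(\bar q_S+\gamma)\equiv P .
\label{eq:theta}
\end{equation}
Since either $\theta$ or $1-\theta$ is at least $1/2$, we have $P\ge\gamma/2$.

\textit{Lower bound.} For large $z$ we have $\delta\le3\sqrt y$. The one
reference ring of exceptional length has weight $O(N/L)$. Combine
Proposition~\ref{prop:long}, Lemma~\ref{lem:stiff} at $\ell=\lceil z\rceil$,
Eq.~\eqref{eq:GammaN} with $\nu=1/4$, and Proposition~\ref{prop:short}. The
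result is
\begin{equation}
\E\langle q^Uq^S\rangle\ge\bar q_U\bar q_S+\Delta-Cy^{\vartheta/2}-o(1).
\label{eq:lower}
\end{equation}

\textit{Upper bound.} In the original model, let
$\hat q_a=\E[\langle q^a\rangle|G]\ge0$. Add quenched Gaussian fields of
variances $v\omega_a$, and let $F(v;G)$ be the free energy at fixed graph. Let
$F_{\rm ref}(v)$ be the free energy of the reference system with
$h_a=v\omega_a$, and put $v_1=\sqrt y$. Then
\begin{align}
F'(0;G)&=\tfrac12L\,[1-\theta\hat q_U-(1-\theta)\hat q_S],\\
F'_{\rm ref}(v_1)&=\tfrac12L\,[1-\theta\bar q_U-(1-\theta)\bar q_S]+O(N).
\end{align}

Both systems now contain the same quenched field. For large $z$, therefore,
$|\E F(v;G)-F_{\rm ref}(v)|\le CLy$. One bond changes $F(v;G)$ by at most
$K\beta^2/2$, so the Efron--Stein inequality gives $\Var F(v;G)\le CL$.

Let $\eta=y^{1/4}$ and $v_2=(1+\eta)^2v_1$. The function $F(v;G)$ is concave in
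$v$ by Lemma~\ref{lem:concave}, and $F_{\rm ref}$ is convex in $\sqrt v$. With
probability tending to one as $L\to\infty$, we thus have
\[
(2\eta+\eta^2)v_1F'(0;G)\ge F(v_2;G)-F(v_1;G)\ge2\eta v_1F'_{\rm ref}(v_1)-CLy .
\]
On this event, for large $L$,
\[
\theta\hat q_U+(1-\theta)\hat q_S\le\theta\bar q_U+(1-\theta)\bar q_S+Cy^{1/4}.
\]
Add $\gamma$ to both sides and divide by $P$, using Eq.~\eqref{eq:theta}:
\[
\frac{\hat q_U+\gamma}{\bar q_U+\gamma}+\frac{\hat q_S+\gamma}{\bar q_S+\gamma}
\le2+Cy^{1/8}.
\]
The inequality between arithmetic and geometric means now gives
$\hat q_U\hat q_S\le\bar q_U\bar q_S+Cy^{1/8}$. Since $|q^U|\le1$, the
covariance of $q^U$ and $q^S$ at fixed $G$ is at most $\Var(q^S|G)^{1/2}$.
Lemma~\ref{lem:var} then yields
\begin{equation}
\E\langle q^Uq^S\rangle\le\bar q_U\bar q_S+Cy^{1/8}+\sqrt3\,\varrho^{1/4}+o(1).
\label{eq:upper}
\end{equation}

Comparing Eqs.~\eqref{eq:lower} and \eqref{eq:upper}, we find
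\[
\sqrt3\,\varrho^{1/4}\ge\Delta-Cy^{\vartheta/2}-o(1).
\]
Choose first $y$ small and then $z_0$ large. For $z\ge z_0$ this gives
$\liminf_L\varrho\ge(\Delta/4)^4$. Both $\chisg/L$ and the mean thermal
variance of $q^S$ are at least $\varrho$, so Theorem~\ref{thm:low} is proved.
\hfill$\square$

\subsection{High temperature}
\label{sec:high}

For Theorem~\ref{thm:high} we adapt the induction of Ref.~\onlinecite{franz},
Proposition~5. Let $\Xi_n$ be the supremum of
$\sum_{j,b}\E\Cov(a_i,b_j)^2$, where $\Cov$ is the thermal covariance. The
supremum is over $i$ and $a$, over subsystems of at most $n$ rungs, and over
arbitrary deterministic fields on the variables $b_j$, $b\in\cA$. The terms
with $j=i$ contribute at most $|\cA|$.

For $j\ne i$, let $\mu(x)$ be the thermal mean of $b_j$ given $x_i=x$. For any
number $\mu_*$,
\[
\Cov(a_i,b_j)^2\le\tfrac14(\max\mu-\min\mu)^2\le\tfrac12\sum_x[\mu(x)-\mu_*]^2 .
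\]
Fix $G$ and all couplings not attached to rung $i$. As a function of the
remaining couplings, $\mu(x)$ has the same law for each of the $2^M$ values of
$x$. Take $\mu_*$ to be its mean. The Gaussian Poincar\'e inequality bounds its
variance by the mean of
\[
\beta^2\sum_{j'}\varepsilon_{ij'}\sum_{a',b'}A_{a'b'}\Cov(b_j,b'_{j'})^2 .
\]
This covariance is taken in the system without rung $i$, with shifted fields.
The shifts are independent of the disorder within that system. Summing over $j$
and $b$ gives $\Xi_n\le|\cA|+2^{M-1}K\beta^2z\,\Xi_{n-1}$, with $\Xi_0=0$. The
theorem follows from $\chisg\le M\,\Xi_L$.\hfill$\square$

\section{Summary and Conclusion}
\label{sec:conclusions}

We have shown that diluted three-spin models on a ring have a
finite-temperature glass transition for every $1/2<\sigma<1$, provided that the
coordination number is large enough. The coordination number stays fixed as
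$L\to\infty$, and the auxiliary fields appear only in the proof. The range of
$\sigma$ cannot be extended beyond $1$. For $\sigma>1$ the clusters of the
infinite graph are finite,\cite{schulman} and connected correlations between
different clusters vanish, so $\chisg/L\to0$ at all temperatures.

The result covers both $\sigma=0.75$ and $\sigma=0.85$. An absence of order at
$\sigma=0.85$, as reported in Ref.~\onlinecite{lkmy}, therefore cannot be
attributed to the effective dimension alone. It must be specific either to
small $z$ or to the sizes that were simulated. Our result is compatible with
the proposed correspondence between three-spin models and Ising spin glasses in
a field,\cite{md} since the latter also have RSB for all
$1/2<\sigma<1$, at least in the undiluted case.\cite{fprt}

Several questions remain. We have not estimated $z_0$, and so we do not decide
whether the model with $z=6$ orders. We have not treated $\sigma=1$, or the
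limit $T\to0$ at fixed $z$. The proof does not distinguish one-step from full
RSB, and it makes no claim about short-range models in three dimensions.

\appendix

\section{Concentration in the Cascade Field}
\label{appA}

We begin with the inequality that controls the randomness of the graph. Let
$J_e=\varepsilon_eg_e$, where $e$ runs over pairs of rungs and $g_e$ is a
standard Gaussian vector in $\mathbb R^K$.

\begin{lemma}
\label{lem:graph}
Let $u(J)$ be bounded and smooth. Suppose that all its derivatives of order $r$
with respect to any one vector $J_e$ are bounded by $B$. Then, for $0<t\le1$,
\begin{equation}
\Var u\le C_r\Big[t^{-K}\,\E\Var(u|G)+B^2t^{2r}\sum_e\E\varepsilon_e\Big].
\end{equation}
\end{lemma}

\begin{pf}
Let $u_e(\xi)$ be the mean of $u$ given $J_e=\xi$ and given all
$\varepsilon_{e'}$ with $e'\ne e$. Let $u_e^*$ and $V_e$ be the mean and
variance of $u_e(\xi)$ for a standard Gaussian $\xi$. The Efron--Stein
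inequality gives
\[
\Var\E[u|G]\le\sum_e\E\varepsilon_e\;\E[u_e(0)-u_e^*]^2 .
\]

Choose a bounded kernel on the unit ball of $\mathbb R^K$ with integral one and
vanishing moments of orders $1,\dots,r-1$. Rescale it to radius $t$, keeping
the integral equal to one. By Taylor's formula, its integral against $u_e$ is
$u_e(0)+O(Bt^r)$. By the Cauchy--Schwarz inequality, its integral against
$u_e-u_e^*$ is $O(t^{-K/2}V_e^{1/2})$. Therefore
\[
[u_e(0)-u_e^*]^2\le C_r(t^{-K}V_e+B^2t^{2r}).
\]

At fixed $G$, the functions $u_e(g_e)-u_e^*$ for the bonds that are present are
orthogonal projections of $u$ onto mutually orthogonal subspaces. Hence
$\sum_e\varepsilon_eV_e\le\Var(u|G)$. Since $V_e$ is independent of
$\varepsilon_e$, it follows that
$\sum_e\E\varepsilon_e\,\E V_e\le\E\Var(u|G)$. The law of total variance
completes the proof.
\end{pf}

We now prove Lemma~\ref{lem:cascade}. Fix $a$, drop it from the superscripts,
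and write $y'=y/k$. For $1\le n\le k-1$ define
\begin{equation}
B_n=\sum_if_i\mu_i(n)^2,\qquad X=\sum_if_i\,(Y_{n+1,i}-Y_{n,i})\,a_i ,
\end{equation}
and define $B_0$ by the same formula. Then $\E B_n=q_a(n)$.

The functions $E(x)$ and $\Phi_{n'}$ with $n'>n$ depend on $Y_n$ and $Y_{n+1}$
only through their sum. The functions $\Phi_{n'}$ with $n'<n$ depend on
neither. Thus only $\Phi_n$ contributes when the derivative $\cD$ associated
with $X$ acts on Eq.~\eqref{eq:W}:
\begin{equation}
\cD W=\pi_0\sqrt{y'}\sum_if_ia_i\mu_i(n),\qquad
\cD^2W=-\pi_0y'\sum_{i,j}f_if_ja_ia_j\,\mathsf H_{ij}(n).
\label{eq:DW}
\end{equation}
Here $\mathsf H(n)$ is the Hessian of $\Phi_n$ with respect to fields on the
$a_i$.

\textit{Fluctuations at fixed $\cF_n$.} Let $\mathsf C(n)$ be the covariance
matrix of the $a_i$ given $\cF_n$, and let
$\mathsf R(n)=\mathsf C(n)+\mu(n)\mu(n)^{\sf T}$. Differentiating
Eq.~\eqref{eq:rec} gives $\mathsf H(k)=\mathsf C(k)$ and
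\[
\mathsf H(n)=\E[\mathsf H(n+1)|\cF_n]+m_{n+1}\Cov(\mu(n+1)|\cF_n).
\]
Downward induction shows that $\mathsf H(n)\succeq m_{n+1}\mathsf C(n)$. Insert
Eq.~\eqref{eq:DW} into Eq.~\eqref{eq:ibp} and use $\E X^2\ge0$. Since the
matrix $f_if_j\mathsf R_{ij}$ is positive semidefinite, we obtain
\[
m_{n+1}\,\E\sum_{i,j}f_if_j\,\mathsf C_{ij}(n)\mathsf R_{ij}(n)
\le\pi_0+\frac{2|f|^2}{\pi_0y'} .
\]
Take two replicas that are independent given $\cF_n$. Their overlap
$\sum_if_i\tau_i$ has conditional mean $B_n$. Its conditional variance is
$\sum f_if_j\mathsf C_{ij}(\mathsf C_{ij}+2\mu_i\mu_j)$, which is at most
$2\sum f_if_j\mathsf C_{ij}\mathsf R_{ij}$. Therefore
\begin{equation}
\E\Big(\sum_if_i\tau_i-B_n\Big)^2\le\frac{C(1+\zeta^2)}{n+1}.
\label{eq:thermal}
\end{equation}

\textit{Fluctuations of $B_n$.} Let $\tilde B=\E[B_n|\cF_{n-1}]$. Integration
by parts at fixed $\cF_{n-1}$ gives
$\E[X|\cF_{n-1}]=\pi_0\sqrt{y'}\,\tilde B$. At fixed $G$, the function $W$ is
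concave in all the Gaussian variables. Equation~\eqref{eq:BL} then gives
$\Var(X|G)\le2|f|^2$, so
\begin{equation}
\Var(\tilde B|G)\le8k^3|f|^2/y .
\label{eq:fixedG}
\end{equation}

To average over the graph, consider
\[
u(J)=\E[\tilde B|J]=\pi_0^{-1}\,
\E\Big[\Big\langle\mathbf 1_{\Lambda=n}\sum_if_i\tau_i\Big\rangle\,\Big|\,J\Big].
\]
Derivatives of this Gibbs average with respect to couplings are joint cumulants
of bounded variables. Hence Lemma~\ref{lem:graph} applies with $B=C_rk$. Take
$t=N^{-\nu/K}$, and choose $r$ so large that $t^{2r}N^2\le1/N$. We have
$\sum_e\E\varepsilon_e\le N^2$ and $1/N\le|f|^2/y$. Together with
Eq.~\eqref{eq:fixedG}, this gives $\Var u\le C_\nu\zeta^2$. It follows that
$\Var\tilde B\le C_\nu\zeta^2$.

By Jensen's inequality $\tilde B\ge B_{n-1}$, and the difference has mean
$q_a(n)-q_a(n-1)$. Thus
\begin{equation}
\E|B_{n-1}-q_a(n-1)|\le C_\nu\zeta+2[q_a(n)-q_a(n-1)].
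\label{eq:Bn}
\end{equation}
Average Eq.~\eqref{eq:Bn} and the square root of Eq.~\eqref{eq:thermal} over
$n$. The increments of $q_a$ sum to at most one, and the omitted end levels
have total weight $O(1/k)$. This proves Lemma~\ref{lem:cascade}.
\hfill$\square$

\section{Instability of the Replica-Symmetric Solution}
\label{appB}

Here we prove Proposition~\ref{prop:short}. We first reduce the cascade ring to
a single rung, and then show that a constant $q(n)$ is impossible.

\textbf{Reduction to one rung.} Define the nondecreasing variances
\begin{equation}
w_a(n)=\lambda\,(Aq(n))_a+h_a+yn/k .
\label{eq:w}
\end{equation}
Consider one isolated rung in a cascade field, whose variance on $a$
accumulated up to level $n$ is $w_a(n)$. Let $Q_a(n)$ be the analog of $q_a(n)$
for this rung. We claim that, for $z$ large depending on $y$,
\begin{equation}
\sum_a\overline{|q_a-Q_a|}\le Cy^2 .
\label{eq:cavity}
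\end{equation}

Let $\langle\cdots\rangle_c$ be the cascade Gibbs measure of the ring with rung
$0$ removed. Given the $\varepsilon_{0j}$, the other rungs exert independent
Gaussian fields $Z_a$ on the variables $a_0$. Their covariance between two
replicas is $\beta^2\sum_j\varepsilon_{0j}(A\tau_j)_a$. Let $Z'_a$ be
independent fields on the tree with covariance $\lambda(Aq(\Lambda))_a$. Replace
$Z_a$ by $\sqrt{1-s}\,Z_a+\sqrt s\,Z_a'$, and denote the resulting Gibbs measure
by $\langle\cdots\rangle_s$.

For a function $\varphi$ with $|\varphi|\le1$, the average
$\E\langle\tau_0^a\varphi(\Lambda)\rangle_s$ equals $\overline{\varphi q_a}$ at
$s=0$. At $s=1$ it equals $\overline{\varphi Q_a}$, because each $\Phi_n$ then
splits into a part for rung $0$ and a part for the rest. In Gaussian
integration by parts, the terms involving a single replica are constants and
cancel. What remains gives
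\begin{equation}
\Big|\frac{d}{ds}\E\langle\tau_0^a\varphi(\Lambda)\rangle_s\Big|
\le C\,\E\langle D\rangle_s,\qquad
D=\sum_b\Big|\beta^2\sum_j\varepsilon_{0j}(A\tau_j)_b
-\lambda(Aq(\Lambda))_b\Big| .
\label{eq:interp}
\end{equation}

Averaging over the states of rung $0$ reweights $\langle\cdots\rangle_c$ by a
factor $\rho_s$. We have $\rho_s\ge1$ by Jensen's inequality, since each $a_0$
has zero average over those states. The fields on rung $0$ have variance at
most $C(1+\beta^2\sum_j\varepsilon_{0j})$, so
$\E\langle\rho_s^4\rangle_c\le C$.

Let $f_j=\E\varepsilon_{0j}/z_N$, where $z_N=\sum_j\E\varepsilon_{0j}$. By
Eq.~\eqref{eq:pd}, $z_N/z\to1$ as $z\to\infty$, and $|f|^2\le C/z$. Put
$D'=\sum_b|\sum_jf_j\tau_j^b-q_b(\Lambda)|$, which is bounded. The properties
of $\rho_s$ and the Cauchy--Schwarz inequality give
\[
\E\langle D\rangle_s\le C(\E\langle D^2\rangle_c)^{1/2},\qquad
\E\langle D'\rangle_c\le\E[\langle D'\rangle_0\langle\rho_0\rangle_c^2]
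\le C(\E\langle D'\rangle_0)^{1/2}.
\]
Under $\E\langle\cdots\rangle_c$ the $\varepsilon_{0j}$ are independent of the
replicas. Computing their variance, we obtain
\[
\E\langle D^2\rangle_c\le C\big[\E\langle D'\rangle_c+z^{-1}+(z_N/z-1)^2\big].
\]
Lemma~\ref{lem:cascade} with $\nu=1/4$ gives
$\E\langle D'\rangle_0\le Ck^{-1/2}$ for large $z$. The right-hand side of
Eq.~\eqref{eq:interp} is then at most $Ck^{-1/8}\le Cy^2$ for large $z$. The
choice $\varphi=\operatorname{sign}(q_a-Q_a)$ proves Eq.~\eqref{eq:cavity}.

\textbf{The single rung.} Interpolate $w$ linearly to $s\in[0,k]$, and put
$m(s)=m_n$ for $n-1<s<n$. The recursion \eqref{eq:rec} for one rung in a field
$\xi\in\mathbb R^{\cA}$ is the solution at integer times of
\begin{equation}
\partial_s\Phi+\tfrac12\sum_a\dot w_a\big[\partial_a^2\Phi+m(\partial_a\Phi)^2\big]=0,
\qquad\Phi(k,\xi)=\ln\sum_x\exp\sum_a\xi_a\,a(x).
\label{eq:pde}
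\end{equation}
By the cascade representation, the $\xi$ derivatives of $\Phi$ are averaged
cumulants of variables bounded by one. Thus $|\partial_a\Phi|\le1$, and the
second and third derivatives are bounded uniformly in $k$ and $w$.

By Girsanov's theorem the tilted field is the diffusion
\[
d\xi_a=m\dot w_a\,\partial_a\Phi\,ds+\sqrt{\dot w_a}\,d\mathcal B_a ,
\]
where the $\mathcal B_a$ are independent Brownian motions and the initial
values are independent centered Gaussians with variances $w_a(0)$. Along this
process $\partial_a\Phi$ is a martingale, with mean square $Q_a(n)$ at time
$n$, and $\partial_a^2\Phi$ is a supermartingale. It\^o's formula gives
\begin{equation}
Q_a(n')-Q_a(n)=\int_n^{n'}\sum_b\E(\partial_a\partial_b\Phi)^2\,\dot w_b\,ds .
\label{eq:ito}
\end{equation}

The final field is a Gaussian of bounded variance plus a bounded drift. Hence
$\E\partial_a^2\Phi\ge c$ at time $k$, and therefore at all times. By
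Eq.~\eqref{eq:ito}, $Q_a-c^2w_a$ is nondecreasing. Nondecreasing functions of
$n$ have nonnegative covariance, so Eq.~\eqref{eq:w} gives
$\Cov_n(q_U,Q_S)\ge c^2\lambda\Var_nq_U$. The same holds with $S$ and $U$
exchanged. Using Eq.~\eqref{eq:cavity}, we conclude that
\begin{equation}
\Var_nq_a\le C\big[\Cov_n(q_U,q_S)+y^2\big]\qquad\text{for all }a\in\cA .
\label{eq:varq}
\end{equation}

\textbf{Consequences of a small covariance.} Suppose that
Proposition~\ref{prop:short} is false. Then there is a sequence of systems
satisfying Eq.~\eqref{eq:cavity} along which $y\to0$ and
$\Cov_n(q_U,q_S)\to0$. Pass to a subsequence on which
$\lambda\to\lambda^\circ$ and $\bar q\to q^\circ$, and put
$w^\circ=\lambda^\circ Aq^\circ$. By Eq.~\eqref{eq:varq},
$\overline{|w-w^\circ|}\to0$. Since $w$ is monotone, $w(s)\to w^\circ$
uniformly for $k/8\le s\le7k/8$. Summation by parts gives
\[
\int_0^nm\dot w_a\,ds=\pi_0\sum_{n'<n}[w_a(n)-w_a(n')],\qquad
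\int_n^k(1-m)\dot w_a\,ds=\pi_0\sum_{n'>n}[w_a(n')-w_a(n)].
\]
So $\int_0^sm\dot w_a$ and $\int_s^k(1-m)\dot w_a$ tend to zero uniformly for
$k/4\le s\le3k/4$.

The first of these limits shows that the drift accumulated up to time $s$ is
negligible. The field at time $s$ thus converges in law to a vector
$\xi^\circ$ of independent centered Gaussians with variances $w_a^\circ$.

To use the second limit, note that at $s=k$ we have
$\partial_a^2\Phi+(\partial_a\Phi)^2=1$. The maximum principle for
Eq.~\eqref{eq:pde} then gives
\[
\tfrac12\sum_a\int_s^km\dot w_a\le\Phi(s,\xi)-\Phi(k,\xi)
\le\tfrac12\sum_a\int_s^k\dot w_a .
\]
Hence $\Phi(s,\cdot)-\Phi(k,\cdot)$ approaches a constant, uniformly in $\xi$.
Because the third derivatives are bounded, its first and second derivatives
tend to zero uniformly as well.

Let $\mu_a(\xi)=\partial_a\Phi(k,\xi)$ be the thermal mean of $a$ for one rung
in the field $\xi$. We have shown that, uniformly on $[k/4,3k/4]$,
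\begin{equation}
Q_a\to\E\mu_a(\xi^\circ)^2,\qquad
\E(\partial_a\partial_b\Phi)^2\to\mathsf M_{ab}\equiv
\E[\partial_b\mu_a(\xi^\circ)]^2 .
\label{eq:limits}
\end{equation}
By Eq.~\eqref{eq:cavity}, $q_a^\circ=\E\mu_a(\xi^\circ)^2$.

\textbf{The instability.} The matrix $\lambda^\circ\mathsf MA$ is nonnegative.
It is irreducible, since $A$ is irreducible and $\mathsf M$ has a positive
diagonal. Let $\rho$ be its Perron eigenvalue and $v$ the corresponding
positive left eigenvector. We show that $\rho>1$.

If $q^\circ=0$, then $\xi^\circ=0$ and $\mathsf M$ is the identity, so
$\rho=\lambda^\circ\sqrt{K/2}>1$. If $q^\circ\ne0$, note that
$\E\mu_a(\xi^\circ)=0$ by gauge symmetry. The Gaussian Poincar\'e inequality
gives
\[
q_a^\circ\le(\mathsf Mw^\circ)_a=(\lambda^\circ\mathsf MAq^\circ)_a .
\]
Equality requires $\mu_a$ to be affine on the support of $\xi^\circ$. Since
$\mu_a$ is bounded, the inequality is strict whenever $q_a^\circ>0$. Taking the
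scalar product with $v$ again gives $\rho>1$.

By Eq.~\eqref{eq:cavity} there are levels $n\in[k/4,3k/8]$ and
$n'\in[5k/8,3k/4]$ at which $|q-Q|\le Cy^2$. The vector $d=q(n')-q(n)$ is
nonnegative, and Eq.~\eqref{eq:w} gives
$w_b(n')-w_b(n)\ge\lambda(Ad)_b+y/4$. All entries of $v^{\sf T}\mathsf M$ are
positive. Equations~\eqref{eq:ito} and \eqref{eq:limits} therefore imply
\begin{equation}
v\cdot d\ge[\rho-o(1)]\,v\cdot d+c'y-C'y^2 ,
\end{equation}
with constants $c',C'>0$ that are fixed along the sequence. This is impossible
for small $y$, because $\rho>1$ and $v\cdot d\ge0$.
Proposition~\ref{prop:short} follows.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{kt} T.~R. Kirkpatrick and D. Thirumalai, Phys. Rev. B \textbf{36},
5388 (1987).
\bibitem{kw} T.~R. Kirkpatrick and P.~G. Wolynes, Phys. Rev. B \textbf{36},
8552 (1987).
\bibitem{md} M.~A. Moore and B. Drossel, Phys. Rev. Lett. \textbf{89}, 217202
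(2002).
\bibitem{kas} G. Kotliar, P.~W. Anderson, and D.~L. Stein, Phys. Rev. B
\textbf{27}, 602 (1983).
\bibitem{lkmy} D. Larson, H.~G. Katzgraber, M.~A. Moore, and A.~P. Young,
Phys. Rev. B \textbf{81}, 064415 (2010); arXiv:0908.2224.
\bibitem{calta} F. Caltagirone \textit{et al.}, arXiv:1010.5000.
\bibitem{yeo} J. Yeo and M.~A. Moore, arXiv:1111.3105.
\bibitem{gupta} P. Gupta, A. Sharma, B. Vedula, J. Yeo, and M.~A. Moore,
arXiv:2604.15433.
\bibitem{franz} S. Franz, arXiv:2612.43423.
\bibitem{oo} M. Okuyama and M. Ohzeki, \textit{Existence of a Spin-Glass Phase
in Ising Spin Glasses with Long-Range Interactions in Arbitrary Dimensions},
preprint (2026), as described in Ref.~\onlinecite{franz}.
\bibitem{fprt} S. Franz, G. Parisi, and F. Ricci-Tersenghi, arXiv:2612.47081.
\bibitem{al} P.~M. Aronow and P. Lopatto, arXiv:2609.09103.
\bibitem{pei} The theorem is attributed to Pei, and reproved, in
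Ref.~\onlinecite{franz}, Lemma~6. See also Ref.~\onlinecite{almp}, Sec.~4.
\bibitem{almp} P.~M. Aronow, P. Lopatto, E. Marinari, and G. Parisi,
arXiv:2612.47098.
\bibitem{mourrat} J.-C. Mourrat, Probab. Math. Phys. \textbf{2}, 281 (2021).
\bibitem{cm} H.-B. Chen and J.-C. Mourrat, Probab. Math. Phys. \textbf{6}, 1
(2025).
\bibitem{at} J.~R.~L. de Almeida and D.~J. Thouless, J. Phys. A \textbf{11},
983 (1978).
\bibitem{ac} A. Auffinger and W.-K. Chen, Commun. Math. Phys. \textbf{335},
1429 (2015).
\bibitem{bl} H.~J. Brascamp and E.~H. Lieb, J. Funct. Anal. \textbf{22}, 366
(1976), Theorem~4.1.
\bibitem{panchenko} D. Panchenko, \textit{The Sherrington--Kirkpatrick Model}
(Springer, New York, 2013), Chaps.~2 and 4.
\bibitem{talagrand} M. Talagrand, \textit{Mean Field Models for Spin Glasses},
Vol.~II (Springer, Berlin, 2011), Chap.~14.
\bibitem{schulman} L.~S. Schulman, J. Phys. A \textbf{16}, L639 (1983).
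\end{thebibliography}

\end{document}
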